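# Gödel diffeomorphisms from one Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foreman showed that one can effectively assign to each $\Pi^0_1$ sentence an ergodic diffeomorphism of the two-torus that is isomorphic to its inverse exactly when the sentence is true, with different sentences receiving non-isomorphic diffeomorphisms. We give a short, self-contained proof of the full theorem. The diffeomorphisms are explicit real-analytic skew products, and their analysis needs only Fourier series.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, give $\mathbb T^2$ Lebesgue measure, and write $\cong$ for measure-theoretic isomorphism. We prove the main theorem of [4].

**Theorem 1 (Foreman).** *There is a primitive recursive function $F$ taking each code $N$ of a $\Pi^0_1$ sentence to a code of a computable, Lebesgue measure preserving, ergodic $C^\infty$ diffeomorphism $T_N$ of $\mathbb T^2$, such that:*

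1. *the sentence coded by $N$ is true if and only if $T_N\cong T_N^{-1}$;*
2. *$T_M\not\cong T_N$ whenever $M\ne N$.*

The definitions are those of [4, §§1.3, 1.4 and B.2.3]. A $\Pi^0_1$ sentence has the form $\forall\vec z\,\theta(\vec z)$, where the variables range over $\mathbb N$ and $\theta$ is a Boolean combination of polynomial equations and inequalities. Allowing bounded quantifiers in $\theta$ changes nothing below.

A code of a computable diffeomorphism is a program that, given $r$ and $s$, approximates the partial derivatives of order $r\geq0$ at dyadic points to within $2^{-s}$ and supplies their moduli of continuity. As in [4], these computations will be primitive recursive.

### Previous work

To my knowledge, Foreman's is the only proof of Theorem 1 in the literature. It has three stages:

- It adapts the probabilistic word construction and the analysis of joinings of Foreman, Rudolph and Weiss [5].
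- It transfers the resulting symbolic systems to circular systems, using the Foreman–Weiss structure theory [7, 8], and determines their Kronecker factors.
- It realizes the circular systems as diffeomorphisms by the Anosov–Katok method [6].

These stages are linked by more than twenty numerical requirements, which must be shown to be consistent and effectively satisfiable. Foreman notes that the realization theorem of Banerjee and Kunde [3] can be used to make the maps real-analytic.

### What is new

We replace all three stages by a formula. Put
$$q_0=8,\qquad m_n=2^{q_n},\qquad q_{n+1}=m_n^3 .$$
For $N\in\mathbb N$ and $E\subseteq\mathbb N$, define
$$\alpha_N=\sum_{n\ge N}\frac1{q_n},\qquad f_E(x)=\sum_{n\in E}\frac{\cos(2\pi q_nx)}{m_n},$$
$$T_{N,E}(x,y)=\bigl(x+\alpha_N,\ y+x+f_E(x)\bigr).$$

**Theorem 2.** *Each $T=T_{N,E}$ is a real-analytic, Lebesgue measure preserving diffeomorphism of $\mathbb T^2$. Moreover:*

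**(a)** *$T$ is ergodic, and $T_{M,E'}\cong T_{N,E}$ implies $M=N$.*

**(b)** *If $E$ is finite, then $T$ is conjugate to $T^{-1}$ by a real-analytic measure preserving involution.*

**(c)** *If $E$ is infinite, then $T^{-1}$ is not a factor of $T$. In particular, $T\not\cong T^{-1}$.*

Theorem 1 follows by letting $E$ be the set of $n$ for which the sentence has a counterexample of size at most $n$. Section 2 proves Theorem 2, and Section 3 carries out this deduction, including computability. No result from the references is used. The same construction also handles $\Sigma^0_2$ sentences (Section 4).

The tools are classical. Skew products of the torus, and their study by Fourier expansion in $y$, are due to Anzai [1], who also gave the first transformation not isomorphic to its inverse [2]. Lacunary cocycles over Liouville rotations go back to Furstenberg [10]. Lemma 4 below is the standard test of a cocycle along rigidity times; compare [11]. Frączek, Kułaga and Lemańczyk [9] used limits of Birkhoff sums, together with joinings, to construct analytic flows not isomorphic to their inverses. The contribution here is the explicit family above and the resulting elementary proof of Theorem 1.

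## 2. Proof of Theorem 2

Fix $N$ and $E$. Write $\alpha=\alpha_N$, $f=f_E$, $\varphi(x)=x+f(x)$ and $e(t)=\exp(2\pi it)$. Then
$$T(x,y)=(x+\alpha,\ y+\varphi(x)),\qquad T^{-1}(x,y)=(x-\alpha,\ y-\varphi(x-\alpha)).\tag{1}$$

The function $f$ is even. It is real-analytic, since it is the real part of the power series $\sum_{n\in E}z^{q_n}$ evaluated at $z=e(x)/2$. Thus $T$ is a real-analytic diffeomorphism. Its Jacobian is $1$, so it preserves Lebesgue measure.

The numbers $q_0<m_0<q_1<m_1<\cdots$ are powers of $2$. Hence each divides the next, and any sum of their reciprocals is at most twice its largest term. It follows that $0<\alpha\le 1/4$ and that, for $n\ge N$,
$$\alpha=\frac{p_n}{q_n}+\delta_n,\qquad p_n=\sum_{j=N}^n\frac{q_n}{q_j}\ \text{ is odd},\qquad 0<\delta_n\le\frac{2}{m_n^{3}}.\tag{2}$$
Therefore $q_n\alpha\to0$ and $m_n\alpha\to0$ in $\mathbb T$. The real numbers $q_n\alpha-p_n$ are nonzero and tend to $0$, so $\alpha$ is irrational.

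Comparing Fourier coefficients shows that the eigenfunctions of $x\mapsto x+\alpha$ in $L^2(\mathbb T)$ are the nonzero multiples of the functions $e(jx)$, $j\in\mathbb Z$. In particular, its invariant functions are constant.

### Two lemmas

For a function $h$ from $\mathbb T$ to $\mathbb R$ or $\mathbb T$, put
$$S_rh(x)=\sum_{\ell=0}^{r-1}h(x+\ell\alpha).$$
Throughout, $o(1)$ denotes a quantity tending to $0$ as $n\to\infty$, uniformly in $x$.

The first lemma says that $f$ is invisible at time $q_n$, while at time $m_n$ only its $n$th term is visible.

**Lemma 3.** *We have*
$$S_{q_n}f(x)=o(1),\qquad S_{m_n}f(x)=\mathbf 1_E(n)\cos(2\pi q_nx)+o(1).$$

*Proof.* Let $n\ge N$ and $r\in\{q_n,m_n\}$. By (2), replacing $\alpha$ with $p_n/q_n$ in $S_rf$ causes an error of at most
$$\|f'\|_\infty\, r^2\delta_n\le 2\|f'\|_\infty/m_n=o(1).$$
After this replacement, the term of $f$ with index $j\in E$ contributes
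$$\frac1{m_j}\operatorname{Re}\Bigl(e(q_jx)\sum_{\ell=0}^{r-1}\zeta_j^{\,\ell}\Bigr),\qquad\text{where }\zeta_j=e(q_jp_n/q_n).$$

- If $j<n$, then $\zeta_j\neq1$ because $p_n$ is odd, and $\zeta_j^r=1$ because $q_n\mid r$. The contribution is $0$.
- If $j=n$, then $\zeta_j=1$, and the contribution is $(r/m_n)\cos(2\pi q_nx)$.
- The terms with $j>n$ together contribute at most $2m_n/m_{n+1}=o(1)$ in absolute value.

Since $q_n/m_n\to0$, both statements follow. ∎

**Lemma 4.** *Let $\psi:\mathbb T\to\mathbb T$ be continuous, and let $G(x,y)=\sum_{k\in\mathbb Z}g_k(x)e(ky)$ in $L^2(\mathbb T^2)$ satisfy*
$$G(T(x,y))\,e(\psi(x))=G(x,y)\quad\text{a.e.}\tag{3}$$
*Fix $k$ with $g_k\neq0$ in $L^2(\mathbb T)$, and put $h=k\varphi+\psi$. Then:*

**(i)** *$\int_{\mathbb T}e(S_{q_n}h)\,dx\to1$ and $\int_{\mathbb T}e(S_{m_n}h)\,dx\to1$.*

**(ii)** *Suppose $h(x)=dx+c+v(x)$, where $d\in\mathbb Z$, $c\in\mathbb T$, and $v$ is real-valued with $S_{q_n}v=o(1)$. Then $d=0$, and $q_nc\to0$ in $\mathbb T$.*

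*Proof.* (i) Comparing the coefficients of $e(ky)$ in (3) gives
$$g_k(x+\alpha)\,e(h(x))=g_k(x).$$
So $|g_k|$ is invariant under the rotation, hence constant, and we may scale it to be $1$. Iterating the equation gives
$$e(S_rh(x))=g_k(x)\,\overline{g_k(x+r\alpha)}.$$
Translation is continuous in $L^2$, so the integral of the right side tends to $1$ when $r\alpha\to0$ in $\mathbb T$. This applies to $r=q_n$ and to $r=m_n$.

(ii) In this case
$$\int_{\mathbb T} e(S_{q_n}h)\,dx=e\Bigl(q_nc+d\tbinom{q_n}{2}\alpha\Bigr)\int_{\mathbb T} e(dq_nx)\,dx+o(1).$$
If $d\ne0$, the last integral vanishes, contrary to (i). So $d=0$, and (i) now says that $e(q_nc)\to1$. ∎

### Proof of (a)

Let $G$ be an eigenfunction of $T$. Its eigenvalue has modulus $1$, so (3) holds with $\psi$ equal to a constant $c$. If $g_k\ne0$, then Lemma 3 lets us apply Lemma 4(ii) to
$$h(x)=kx+c+kf(x),$$
and we get $k=0$. Thus $G$ depends only on $x$, and so it is a multiple of some $e(jx)$.

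Consequently the $T$-invariant functions are constant, so $T$ is ergodic. The eigenvalues of $T$ form the infinite cyclic group $\{e(j\alpha_N):j\in\mathbb Z\}$, whose only generators are $e(\pm\alpha_N)$.

Isomorphic maps have the same eigenvalues. Hence $T_{M,E'}\cong T_{N,E}$ implies $\alpha_M=\pm\alpha_N$ in $\mathbb T$. The sequence $(\alpha_N)$ is strictly decreasing and lies in $(0,1/4]$, so $M=N$. ∎

### Proof of (b)

Since $E$ is finite and $\alpha$ is irrational,
$$u(x)=\operatorname{Re}\sum_{n\in E}\frac{e(q_nx)}{m_n\,(e(q_n\alpha)-1)}$$
is a trigonometric polynomial, and $u(x+\alpha)-u(x)=f(x)$. Put
$$A(x,y)=(x+\alpha,\,y+x),\qquad H(x,y)=(x,\,y+u(x)),\qquad R(x,y)=(\alpha-x,\,y).$$
Direct substitution gives $T=HAH^{-1}$, $R^2=\mathrm{id}$ and $RAR=A^{-1}$. Thus $HRH^{-1}$ is the required involution. ∎

### Proof of (c)

Let $E$ be infinite. Suppose that a measurable map $\Phi=(X,Y):\mathbb T^2\to\mathbb T^2$ satisfies $\Phi\circ T=T^{-1}\circ\Phi$ almost everywhere. By (1),
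$$X\circ T=X-\alpha,\qquad Y\circ T=Y-\varphi(X-\alpha).$$

The first equation says that $X+x$ is $T$-invariant. By (a) it is constant, so $X-\alpha=c-x$ almost everywhere for some $c\in\mathbb T$. The second equation then says that $G=e(Y)$ satisfies (3) with $\psi(x)=\varphi(c-x)$.

Since $|G|=1$, some $g_k$ is nonzero. As $f$ is even, the corresponding function $h$ is
$$h(x)=(k-1)x+c+kf(x)+f(x-c).$$

First consider the times $q_n$. Lemmas 3 and 4(ii) give $k=1$ and $q_nc\to0$ in $\mathbb T$.

Now consider the times $m_n$, with $n\to\infty$ in $E$. By Lemma 3 and the fact that $q_nc\to0$,
$$\begin{aligned}S_{m_n}h(x)&=m_nc+\cos(2\pi q_nx)+\cos\bigl(2\pi q_n(x-c)\bigr)+o(1)\\&=m_nc+2\cos(2\pi q_nx)+o(1).\end{aligned}$$
Lemma 4(i) and the substitution $t=q_nx$ therefore give
$$1=\lim_{n\in E}\left|\int_{\mathbb T}e(S_{m_n}h)\,dx\right|=\left|\int_{\mathbb T}e(2\cos 2\pi t)\,dt\right|.$$
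The last integrand is continuous, nonconstant and of modulus $1$, so its integral has modulus less than $1$. This is a contradiction. ∎

## 3. Proof of Theorem 1

Let $N$ code the sentence $\forall\vec z\,\theta(\vec z)$. Define
$$E_N=\{n:\ \theta(\vec z)\text{ fails for some }\vec z\text{ with all entries}\le n\},\qquad T_N=T_{N,E_N}.$$
The set $E_N$ is empty if the sentence is true and infinite if it is false. By Theorem 2, the $T_N$ are ergodic, measure preserving, real-analytic diffeomorphisms satisfying clauses 1 and 2.

It remains to compute a code for $T_N$ from $N$. The sequences $q_n$ and $m_n$ are primitive recursive. So is the relation $n\in E_N$, jointly in $n$ and $N$, because it is decided by a bounded search. We work with the lift of $T_N$ to $\mathbb R^2$ given by the defining formula.

**A bound on the terms.** Put $B_r=20^r\,r!$. For $q>0$ we have
$$(q/3)^r\le r!\exp(q/3)\le r!\,2^{q/2}.$$
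Since $6\pi<20$ and $q_n\ge2n+2$, the $r$th derivative of $\cos(2\pi q_nx)/m_n$ is bounded by
$$(2\pi q_n)^r\,2^{-q_n}\le B_r\,2^{-q_n/2}\le B_r\,2^{-n-1}.\tag{4}$$

**Moduli of continuity.** By (4), $\|f_E^{(r)}\|_\infty\le B_r$ for every $E$. Hence every partial derivative of $T_N$ of order $r\ge0$ is Lipschitz in the maximum norm, with constant $B_{r+1}+2$. Thus
$$d(r,s)=s+B_{r+1}+2$$
is a primitive recursive modulus of continuity: inputs within $2^{-d(r,s)}$ of each other have outputs within $2^{-s}$.

**Approximations.** Given $r$ and $s$, keep only the terms with $n\le s+B_r$ in the series for $\alpha_N$ and for $f_{E_N}^{(r)}$. By (4) and the inequality $1/q_n\le2^{-n-1}$, each truncation error is at most $2^{-s-1}$.

What remains of $\alpha_N$ is an explicit rational number. What remains of $f^{(r)}_{E_N}$ is the finite sum
$$\sum_{n\le s+B_r}\mathbf 1_{E_N}(n)\,\frac{(2\pi q_n)^r}{m_n}\cos\Bigl(2\pi q_nx+\frac{r\pi}2\Bigr).$$
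At a dyadic point $x$, this sum can be evaluated to within $2^{-s-1}$ primitive recursively, using the usual series for $\pi$ and cosine with their explicit remainder bounds. The other terms in the formula for $T_N$ are linear with integer coefficients. This gives the required approximations of $T_N$ and all its partial derivatives. By (1), it also gives them for $T_N^{-1}$.

We have described a single primitive recursive program with $N$ as a parameter. Let $F(N)$ be the code of that program with the value $N$ substituted. Substituting a numeral into a fixed program is a primitive recursive operation on codes, so $F$ is primitive recursive. ∎

## 4. Consequences and scope

The proof takes place in ZFC. The corollaries in [4] about the Riemann Hypothesis, Goldbach's conjecture and the consistency of ZFC therefore follow unchanged. Because Theorem 2 detects whether $E$ is finite, it gives a little more.

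**Corollary 5.** *Theorem 1 holds for $\Sigma^0_2$ sentences, with real-analytic diffeomorphisms.*

*Proof.* After coding tuples by single numbers, write the sentence with code $N$ as $\exists w\,\forall z\,\theta(w,z)$. Let $w_n$ be the least $w\le n$ such that $\theta(w,z)$ holds for all $z\le n$, and let $w_n=n+1$ if there is none.

The sequence $(w_n)$ is nondecreasing, and $w_n$ is primitive recursive in $(N,n)$. If the sentence is true, any witness bounds the sequence. If it is false, every $w$ is eventually refuted, so $w_n\to\infty$. Thus
$$E_N=\{n:w_{n+1}>w_n\}$$
is finite exactly when the sentence is true. Section 3 applies with this choice of $E_N$. ∎

For example, let $E$ be the set of twin primes. Then $T_{0,E}\not\cong T_{0,E}^{-1}$ if and only if there are infinitely many twin primes.

The machinery of [5–8] was built for a different theorem, namely that isomorphism with the inverse is complete analytic. Foreman remarks in [4] that his construction also extends to lightface $\Sigma^1_1$ statements and to the disc. Those assertions are not part of Theorem 1, and we do not reprove them.

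## References

1. H. Anzai, *Ergodic skew product transformations on the torus*, Osaka Math. J. 3 (1951), 83–99.
2. H. Anzai, *On an example of a measure preserving transformation which is not conjugate to its inverse*, Proc. Japan Acad. 27 (1951), 517–522.
3. S. Banerjee and P. Kunde, *Real-analytic realization of uniform circular systems and some applications*, arXiv:1705.05079.
4. M. Foreman, *Gödel diffeomorphisms*, Bull. Symb. Log. 26 (2020), doi:10.1017/bsl.2020.36; arXiv:2009.06735. Section numbers refer to the arXiv version.
5. M. Foreman, D. J. Rudolph and B. Weiss, *The conjugacy problem in ergodic theory*, Ann. of Math. 173 (2011), 1529–1586.
6. M. Foreman and B. Weiss, *A symbolic representation of Anosov–Katok systems*, J. Anal. Math. 137 (2019); arXiv:1508.00627.
7. M. Foreman and B. Weiss, *From odometers to circular systems: a global structure theorem*, J. Mod. Dyn. 15 (2019), 345–423.
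8. M. Foreman and B. Weiss, *Measure preserving diffeomorphisms of the torus are unclassifiable*, J. Eur. Math. Soc. 24 (2022); arXiv:1705.04414.
9. K. Frączek, J. Kułaga and M. Lemańczyk, *Non-reversibility and self-joinings of higher orders for ergodic flows*, J. Anal. Math. 122 (2014); arXiv:1206.3053.
10. H. Furstenberg, *Strict ergodicity and transformation of the torus*, Amer. J. Math. 83 (1961), 573–601.
11. P. Gabriel, M. Lemańczyk and P. Liardet, *Ensemble d'invariants pour les produits croisés de Anzai*, Mém. Soc. Math. France 47 (1991).
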